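# Rigorous bounds on the beyond-mean-field energy of a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the exact ground-state energy $E_0$ of $N$ trapped hard-sphere bosons of diameter $a$ with the Gross-Pitaevskii (GP) energy. We prove that their relative difference is at most $Ca/\xi$ when $a/\xi$ is small, where $\xi=\hbar/\sqrt{2m\mu}$ and $\mu$ is the GP chemical potential. For harmonic traps, one constant $C$ serves for all $N$, all $a$ and all three frequencies. The order $a/\xi$ cannot be improved. We also bound the change of the density profile and give a lower bound with numerical constants. For $N=10^9$ atoms in an axially symmetric trap, this bound lies above the energy previously obtained from the modified GP equation with the logarithmic term.

## 1. Introduction

Trapped atomic condensates are usually described by GP theory [1], and it is important to know how large its error is. The customary estimate starts from the energy per particle of the uniform hard-sphere gas of density $n$ [2]. In units $\hbar=2m=1$, used throughout, this is

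$$
\epsilon(n)=4\pi an\Big[1+\frac{128}{15\sqrt\pi}(na^3)^{1/2}+8\Big(\frac{4\pi}{3}-\sqrt3\Big)na^3\ln(na^3)+O(na^3)\Big]. \tag{1}
$$

Inserting Eq. (1) into a local-density functional gives the modified GP (MGP) theory [3]. Banerjee and Singh [4] solved it variationally for isotropic and anisotropic traps. They found corrections of 1–2%, and a qualitative change of the density profile at $N=10^9$ caused by the logarithm. Their calculation controls neither the local-density approximation nor the truncation of Eq. (1).

Much has been proved for the uniform gas. The first term of Eq. (1) is due to Dyson [5] and to Lieb and Yngvason [6]. For hard spheres the second term is known as a lower bound [7] and, since 2026, as an upper bound [8]; an upper bound of the right order appeared earlier [9]. For soft potentials, the logarithm has been obtained as an upper bound, and on a torus in the GP limit [10].

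For traps, Lieb, Seiringer and Yngvason proved that $E_0/E_{GP}\to1$ in the dilute limit, with errors much larger than Eq. (1) suggests [11]. Elongated and flat traps were treated in separate limits [12]. The next term is known for integrable potentials when the trap and $Na$ are fixed [13]. The inequality of Lundholm, Portmann and Solovej [14] holds for every $N$ and every trap, but its constant is too small to recover even the mean-field energy. To our knowledge, no earlier bound has the order suggested by Eq. (1) and is uniform in $N$, $a$ and the trap. In this paper we prove such a bound.

Let $V\ge0$ be measurable and locally bounded, with $V\to\infty$ at infinity. Let $E_0$ be the lowest eigenvalue of

$$
H=\sum_{i=1}^N\big(-\Delta_i+V(x_i)\big)
$$

on symmetric functions that vanish whenever some $|x_i-x_j|\le a$. The GP energy is

$$
E_{GP}=\min\Big\{\int\big(|\nabla\phi|^2+V\phi^2+4\pi a\phi^4\big):\ \int\phi^2=N\Big\}.
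$$

Its positive minimizer $\phi$ is unique, is $C^1$, decays at infinity and solves $(-\Delta+V+8\pi a\phi^2)\phi=\mu\phi$ [11]. Put $E_{int}=4\pi a\int\phi^4$ and $n_0=\max\phi^2$. Integrating the equation and applying the maximum principle give

$$
\mu N=E_{GP}+E_{int}\le2E_{GP},\qquad 8\pi an_0\le\mu. \tag{2}
$$

**Theorem 1.** There are universal constants $c,C>0$ such that the following hold for all $N\ge1$ and $a>0$.

(a) If $n_0a^3\le c$, then $E_0\le E_{GP}+C\,(n_0a^3)^{1/2}E_{int}$.

(b) Suppose that

$$
\mu+V(y)\le A\big(\mu+V(x)\big)\quad\text{whenever }|x-y|\le\mu^{-1/2}. \tag{3}
$$

Then $E_0\ge E_{GP}-C_ANa\mu^{3/2}$, where $C_A$ depends only on $A$.

By Eq. (2), the two parts together give, for $a^2\mu\le c$,

$$
|E_0-E_{GP}|\le C_A\,a\sqrt\mu\;E_{GP}. \tag{4}
$$

Every harmonic trap $V=\frac14\sum_{j=1}^3\omega_j^2x_j^2$ satisfies (3) with $A=3$. Indeed, $\sqrt V$ has Lipschitz constant $\omega_{\max}/2\le\mu$, so $V(y)\le2V(x)+2\mu$.

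Our second result has numerical constants. Let $n_{TF}=(\mu_{TF}-V)_+/8\pi a$ be the Thomas-Fermi (TF) density in a harmonic trap, and let $E_{TF}=\frac57N\mu_{TF}$. Put

$$
Y=n_{TF}(0)a^3,\qquad \delta=\omega_{\max}/\mu_{TF}.
$$

**Theorem 2.** If $Y\le10^{-2}$, then

$$
E_0\ge E_{TF}\big[1+(0.466-14.1\,\delta)\sqrt Y-0.873\,Y\big]. \tag{5}
$$

If $\delta\le1/30$, then

$$
E_{GP}\le E_{TF}\big[1+\delta^2\big(5.5+0.9\ln(1/\delta)\big)\big]. \tag{6}
$$

Section 2 proves Theorem 1(a) with a correlated trial function. Section 3 proves Theorem 1(b) and Theorem 2. Section 4 treats sharpness and the density profile and compares our bounds with Ref. [4]. Section 5 concludes. The value of $C$ or $C_A$ may change from line to line.

## 2. Variational method

Fix $0<\tau\le1/8$ and define a length $\ell$ by $4\pi an_0\ell^2=\tau$. Assume $\ell\ge2a$. Until the end of this section, constants do not depend on $\tau$.

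Let $f(r)=0$ for $r\le a$, $f=(1-a/r)/(1-a/\ell)$ for $a\le r\le\ell$, and $f=1$ for $r\ge\ell$. The function $b=1-f^2$ vanishes for $r\geq\ell$ and satisfies $b\le2a/r$ and $|\nabla b|\le4a/r^2$. Therefore

$$
n_0\int b\le\tau,\qquad n_0\int b^2\le\frac{4\tau a}{\ell},\qquad\int|\nabla f|^2=\frac{4\pi a}{1-a/\ell}. \tag{7}
$$

With $\varrho=\phi^2/N$ and $S=(N-1)\,b*\varrho$, our trial function is

$$
\Psi=F\prod_i\phi(x_i),\qquad F=\prod_ie^{S(x_i)/2}\prod_{i<j}f(x_i-x_j).
$$

The factor $e^{S/2}$ cancels the mean repulsion produced by the pair factors. This allows $\ell$ to be as large as the healing length while the density stays close to $\phi^2$.

Let $P_k$ be the $k$-particle marginal of the probability density $\Psi^2/\|\Psi\|^2$, and put $\sigma=\tau(a/\ell+1/N)$.

**Lemma 1.** For $k\le\min(3,N)$,

$$
P_k=\prod_{i\le k}\varrho(x_i)\prod_{i<j\le k}f^2(x_i-x_j)\,\big(1+O(\sigma)\big),
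$$

uniformly and with a universal constant.

*Proof.* We use a fixed-$N$ version of the recursion for repulsive classical gases of Michelen and Perkins [15]. Write $b_x=b(\cdot-x)$. Let $\mathcal M_k$ consist of the functions $m=\prod_{l=1}^k(1-t_lb_{y_l})$ with $t_l\in[0,1]$. Define $Z_0=1$ and

$$
Z_n(m)=\int\prod_{i\le n}(\varrho e^Sm)(x_i)\prod_{i<j\le n}f^2(x_i-x_j).
$$

For $m\in\mathcal M_k$ and $n=N-k\ge1$, Eq. (7) gives $\int\varrho m\ge1-k\tau/N>0$. Integrating out one particle at a time then shows that $Z_n(m)>0$. The one-particle marginal of the measure defining $Z_n(m)$ is $\varrho m\,e^{r_m}$, where

$$
r_m=\Theta-\ln\int\varrho m\,e^{\Theta},\qquad
\Theta(x)=S(x)+\ln\frac{Z_{n-1}\big(m(1-b_x)\big)}{Z_{n-1}(m)}.
$$

Interpolate with $m_t=m(1-tb_x)\in\mathcal M_{k+1}$. Differentiating $\ln Z_{n-1}(m_t)$ in $t$ gives

$$
\Theta(x)=(N-1)\int b_x\varrho-(N-k-1)\int_0^1dt\int b_x\varrho\,m\,e^{r_{m_t}}, \tag{8}
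$$

where the last term is absent for $k=N-1$.

Let $\varepsilon_k$ be the supremum of $\|r_m\|_\infty$ over $\mathcal M_k$, and set $\varepsilon_N=0$. The definition of $r_m$ gives

$$
\|r_m\|_\infty\le2\|\Theta\|_\infty+2k\tau/N.
$$

If $\varepsilon_{k+1}\le1$, Eq. (8) gives $|\Theta|\le3\tau$, so $\varepsilon_k\le8\tau\le1$. By downward induction, $\varepsilon_k\le1$ for all $k$.

We may therefore use $|1-me^r|\le\sum_lb_{y_l}+2|r|$ in Eq. (8). With Eq. (7) this gives

$$
|\Theta|\le k\tau/N+4k\tau a/\ell+2\tau\varepsilon_{k+1}.
$$

Hence $\varepsilon_k\le8k\sigma+\varepsilon_{k+1}/2$, and a second downward induction gives $\varepsilon_k\le16(k+1)\sigma$.

The conditional density of $x_{k+1}$ given $x_1,\dots,x_k$ is $\varrho m\,e^{r_m}$ with $m=\prod_{l\le k}(1-b_{x_l})$. Multiplying these conditional densities proves the lemma. ∎

We now evaluate the energy. The GP equation gives

$$
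\langle H\rangle=\mu N-8\pi aN\int\phi^2P_1+N\big\langle|\nabla_1\ln F|^2\big\rangle. \tag{9}
$$

By Lemma 1, the second term is $-2E_{int}(1+O(\sigma))$.

For the third term put $v=\nabla f/f$, $v_{1j}=v(x_1-x_j)$ and $g=(f^2v)*\varrho=-\frac12\nabla b*\varrho$. Then

$$
\nabla_1\ln F=\sum_{j\ge2}v_{1j}-(N-1)g(x_1).
$$

By Lemma 1, Young's inequality and Eq. (7), the diagonal terms $|v_{1j}|^2$ contribute at most

$$
(1+C\sigma)\Big(1-\frac1N\Big)\int|\nabla f|^2\int\phi^4\le\Big(1-\frac1N+\frac{Ca}{\ell}+C\sigma\Big)E_{int}.
$$

The remaining terms are $N$ times

$$
(N-1)(N-2)\langle v_{12}\cdot v_{13}\rangle-2(N-1)^2\langle v_{12}\cdot g(x_1)\rangle+(N-1)^2\langle|g(x_1)|^2\rangle.
$$

Insert Lemma 1, replacing the factors $1+O(\sigma)$ and $f^2(x_2-x_3)$ by $1$. Each expectation becomes $\int\varrho|g|^2$, and the sum is $-(N-1)\int\varrho|g|^2\le0$. The two replacements change Eq. (9) by at most

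$$
C\sigma\int\phi^2\big(|\nabla b|*\phi^2\big)^2\le C\sigma n_0a^2\ell^2\int\phi^4\le C\sigma E_{int}
$$

and

$$
Cn_0\int\phi^4\iint|\nabla b(y)|\,|\nabla b(z)|\,b(y-z)\,dy\,dz\le Cn_0a^3\ell\int\phi^4\le C\sigma E_{int}.
$$

Collecting terms and using Eq. (2), we find

$$
E_0\le E_{GP}+\Big(\frac{Ca}{\ell}-\frac{1-C\tau}{N}\Big)E_{int}.
$$

Fix $\tau=\min(1/8,1/C)$. Since $a/\ell=(4\pi n_0a^3/\tau)^{1/2}$, this proves Theorem 1(a), and the assumption $\ell\ge2a$ holds when $n_0a^3\le\tau/16\pi$. ∎

## 3. Analytic estimate

As in Dyson's work [5], we let each particle move among the others, held fixed. We bound its energy by Barta's inequality, using a torsion (landscape) function as the comparison function [16]. The main point is that the maximum principle lets us add these $N$ bounds without dividing space into boxes.

### A many-body inequality

Let $Q$ be locally bounded, put $h=-\Delta+Q$, and let $\varphi>0$ be a $C^1$ solution of $h\varphi=0$. Let $W\ge0$ be continuous, with $\int W\varphi<\infty$. Write $W_+(x)$ for its maximum on the ball of radius $a$ about $x$, and put $\Phi(r)=1/4\pi r$.

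Consider a configuration with all $|x_i-x_j|>a$ inside a large open ball $\Lambda$. Let $B_i$ be the closed ball of radius $a$ about $x_i$, and put

$$
D_i=\Lambda\setminus\bigcup_{j\ne i}B_j.
$$

Let $G_i$ be the Dirichlet Green function of $h$ in $D_i$ with pole $x_i$, extended by zero, and put $u_i=\int G_iW$.

The identity $\langle\varphi\psi,h\varphi\psi\rangle=\int\varphi^2|\nabla\psi|^2$ shows that $G_i$ exists and is nonnegative, and that the maximum principle holds relative to $\varphi$. Every boundary point of $D_i$ touches an exterior ball, so $G_i$ is continuous away from $x_i$. As a distribution on $\mathbb R^3$ it satisfies

$$
-\Delta G_i\le\delta_{x_i}-QG_i. \tag{10}
$$

**Lemma 2.** Suppose that numbers $\alpha,\gamma>0$ and $\beta\ge0$ are assigned to each point of a set $\mathcal S\subset\{W>0\}$. Suppose that for every $\Lambda$ and every configuration with $x_i\in\mathcal S$,

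$$
G_i(y)\le\Phi(|y-x_i|)-\Phi(a)+m_i\varphi(y)\quad(y\in B_i),\qquad m_i=\frac{\alpha+\beta u_i/W(x_i)}{\gamma}. \tag{11}
$$

Put $U=0$ outside $\mathcal S$, and on $\mathcal S$ put

$$
U=\Big[2\sqrt{\gamma W/\alpha}-\frac{\beta+\gamma a^2W_+/6}{\alpha}\Big]_+.
$$

Then, on hard-sphere wave functions,

$$
\sum_ih_i\ge\sum_iU(x_i)-\int W\varphi. \tag{12}
$$

*Proof.* It suffices to consider smooth wave functions of compact support, and we choose $\Lambda$ to contain all their coordinates.

Fix all coordinates except $x_i$. As a function of $x_i$, the quantity $u_i$ solves $hu_i=W$ in $D_i$. Barta's inequality states that $h\ge(hu)/u$ for positive $u$. Applying it to $u_i+\varepsilon\varphi$ and letting $\varepsilon\downarrow0$ gives

$$
\sum_ih_i\ge\sum_i\frac{W(x_i)}{u_i}, \tag{13}
$$

where a term is zero if $W(x_i)=0$.

Now fix the whole configuration. Put $p_i=\min(\varphi,G_i/m_i)$ if $x_i\in\mathcal S$, and $p_i=0$ otherwise. We claim that

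$$
\sum_ip_i\le\varphi\quad\text{everywhere}. \tag{14}
$$

On $B_i$ every $G_j$ with $j\ne i$ vanishes, so Eq. (14) holds there. In the remaining set $O=\Lambda\setminus\bigcup_jB_j$, the function $T=\sum_{x_j\in\mathcal S}G_j/m_j$ solves $hT=0$. It vanishes on $\partial\Lambda$. On each sphere $\partial B_i$ at most one of its terms is nonzero, and that term is at most $\varphi$ by Eq. (11). The maximum principle gives $T\le\varphi$ in $O$, which proves the claim.

For $x_i\in\mathcal S$, it also follows that $G_i=m_ip_i$ outside $B_i$. Inside $B_i$, Eq. (11) gives $G_i\le m_ip_i+\Phi-\Phi(a)$. Since $\int_{B_i}(\Phi-\Phi(a))=a^2/6$,

$$
u_i\le m_i\int p_iW+\frac{a^2}{6}W_+(x_i).
$$

With $\theta=u_i/W(x_i)$ and $s=\beta+\alpha/\theta$, we obtain

$$
\frac{W(x_i)}{u_i}+\int p_iW\ \ge\ \frac1\theta+\frac{\gamma(W\theta-a^2W_+/6)}{\alpha+\beta\theta}
\ \ge\ \frac{s-\beta}{\alpha}+\frac{\gamma W}{s}-\frac{\gamma a^2W_+}{6\alpha}.
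$$

We have $s/\alpha+\gamma W/s\ge2\sqrt{\gamma W/\alpha}$, and the left side is nonnegative. So the left side is at least $U(x_i)$, and this is trivially true also for $x_i\notin\mathcal S$. Summing over $i$ and using Eqs. (13) and (14) proves Eq. (12). ∎

### Comparison with the GP energy

We prove a slightly more flexible form of Theorem 1(b). *If $M\ge2E_{GP}/N$ and condition (3) holds with $M$ in place of $\mu$, then*

$$
E_0\ge E_{GP}-C_ANaM^{3/2}. \tag{15}
$$

The theorem follows by taking $M=2\mu$, because (3) remains true when $\mu$ is increased.

Let $V'$ be any potential with $V/2\le V'\le V$. Let $\varphi$ and $\mu'$ be its GP minimizer and chemical potential. By Eq. (2), $8\pi a\varphi^2\le\mu'\le M$. We use Lemma 2 with

$$
Q=V'+8\pi a\varphi^2-\mu',\qquad W=4\pi a\varphi^3.
$$

Note that $-M\le Q\le V$.

For a point $x$ put $K=(M+V(x))^{1/2}$ and $R=1/4K$, and let $\mathcal S=\{x:a\le R\}$. On $B(x,4R)$ we have $|Q|\le AK^2$. Harnack's inequality and the interior gradient estimate [17], applied to $\Delta\varphi=Q\varphi$, give

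$$
|\nabla\ln\varphi|\le C_AK\quad\text{on }B(x,2R). \tag{16}
$$

Let $\chi(z)$ be $\cos(\sqrt M|z|)\Phi(|z|)$ times a smooth cutoff that equals $1$ for $|z|\le R/2$ and vanishes for $|z|\ge R$. Then $0\le\chi\le\Phi$. Moreover, $(-\Delta-M)\chi$ is $\delta_0$ plus a function bounded by $CR^{-3}$ and supported in $|z|\le R$.

Take $x_i=x\in\mathcal S$ and test Eq. (10) against $\chi(\cdot-y)$. For $y\in B_i$ we obtain

$$
G_i(y)\le\Phi(|y-x|)+\frac{C}{R^3}\int_{B(x,2R)}G_i\le\Phi(|y-x|)+C_AK^3\frac{u_i}{W(x)},
$$

where the last step uses Eq. (16). Thus Eq. (11) holds with

$$
\alpha=1,\qquad\beta=C_AaK^3,\qquad\gamma=4\pi a\min_{B(x,a)}\varphi.
$$

By Eq. (16), on $\mathcal S$ we have

$$
2\sqrt{\gamma W}\ge8\pi a\varphi^2(1-C_AaK),\qquad \gamma a^2W_+\le C_Aa^2M^2\le C_AaK^3.
$$

Outside $\mathcal S$ we have $M\le4aK^3$. Since $U\ge0$, it follows that at every point

$$
8\pi a\varphi^2-U\le\min\{M,C_1aK^3\},
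$$

with $C_1$ depending only on $A$.

The Hamiltonian with trap $V'$ is $\mu'N+\sum_ih_i-8\pi a\sum_i\varphi^2(x_i)$. Lemma 2 and Eq. (2) therefore give

$$
H[V']\ge E_{GP}[V']-\sum_i\min\{M,C_1aK(x_i)^3\}. \tag{17}
$$

To remove the last sum, put $L=\min\{V/2,\,6C_1aV^{3/2}\}$ and choose $V'=V-L$. Considering $V\le2M$ and $V>2M$ separately gives

$$
\min\{M,C_1aK^3\}\le6C_1aM^{3/2}+L.
$$

Adding $\sum_iL(x_i)$ to Eq. (17), and using $\varphi$ as a GP trial function for $V$, we get

$$
E_0\ge E_{GP}[V]-6C_1a\Big(NM^{3/2}+\int V^{3/2}\varphi^2\Big).
$$

It remains to bound the integral. Let $J$ be $K^{1/2}$ mollified on the scale $M^{-1/2}$. By the growth condition, $J^2$ is comparable to $K$ and $|\nabla J|\le C_A\sqrt M\,J$. Multiply the equation for $\varphi$ by $\min(J,t)^2\varphi$, integrate, and let $t\to\infty$. This gives

$$
\int V'J^2\varphi^2\le\int\big(\mu'J^2+|\nabla J|^2\big)\varphi^2\le C_AM\int K\varphi^2\le C_ANM^{3/2}.
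$$

The last step is the Cauchy-Schwarz inequality with $\int K^2\varphi^2\le MN+2E_{GP}\le2MN$. Since $V^{3/2}\le C_AV'J^2$, Eq. (15) follows. ∎

### Explicit constants in the TF regime

We now take $Q=0$ and $\varphi=1$ in Lemma 2. By Eq. (10), $G_i-\Phi(|\cdot-x_i|)$ is subharmonic on $\mathbb R^3$. Its mean-value inequality on $B(y,R)$, for $y\in B_i$ and $R>a$, gives

$$
G_i(y)-\Phi(|y-x_i|)\le-\frac1{4\pi}\Big(\frac3{2R}-\frac{a^2}{2R^3}\Big)+\frac3{4\pi R^3}\int_{B(x_i,R+a)}G_i.
$$

Write $k^2=4\pi aW$. Let $k_+$ be the maximum of $k$ on $B(x,a)$, and $k_-$ its minimum on $B(x,R+a)$. If $k_->0$, Eq. (11) holds with $\gamma=4\pi a$, and

$$
U\ge\frac{2k}{\sqrt\alpha}-\frac{\beta+a^2k_+^2/6}{\alpha},\qquad
\alpha=1-\frac{3a}{2R}+\frac{a^3}{2R^3},\qquad\beta=\frac{3ak^2}{R^3k_-^2}. \tag{18}
$$

Since $G_i\le\Phi$, we may also take $\alpha=1$ and $\beta=0$. We call this the choice $R=\infty$.

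Let $\nu=(\mu_{TF}-V)_+$, which has Lipschitz constant $\mathcal F=\omega_{\max}\sqrt{\mu_{TF}}$. We choose

$$
W=\max_{n\ge0}\Big\{\nu n-4\pi an^2\Big[1+\big(\tfrac{2\pi}3na^3\big)^{1/2}\Big]\Big\}.
$$

Denote the maximizer by $n=w/4\pi a$ and put $\eta=a\sqrt{w/6}$. Then

$$
\nu=w\big(2+\tfrac52\eta\big),\qquad k=w\big(1+\tfrac32\eta\big)^{1/2},\qquad\frac{dk}{d\nu}=\frac w{2k}\le\frac12 .
$$

So $k$ has Lipschitz constant at most $\mathcal F/2$. The assumption $Y\le10^{-2}$ gives $\eta\le0.15$ and $a^2k/6\le0.025$ everywhere. Consequently

$$
a^2k_+^2/6\le w\eta^2\big(1+\tfrac32\eta\big)+0.025\,a\mathcal F. \tag{19}
$$

We claim that

$$
U\ge\nu-2a\mathcal F. \tag{20}
$$

This is trivial where $\nu=0$. Elsewhere put $z=a\mathcal F(1+\eta)/(2w\eta)$.

If $z>2/5$, then $w\eta\le1.44\,a\mathcal F$, and we take $R=\infty$. Since $2k\ge w(2+\frac32\eta-\frac9{16}\eta^2)$, Eq. (19) gives

$$
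\nu-U\le1.27\,w\eta+0.025\,a\mathcal F\le2a\mathcal F.
$$

If $z\le2/5$, we take $R=a/\eta$. Then $k_-\ge k(1-z)$ and $(1-z)^{-2}\le1+\frac{40}9z$, so $\beta\le\frac12w\eta+1.28\,a\mathcal F$. Also $\alpha=1-\frac32\eta+\frac12\eta^3\ge0.775$. Equations (18) and (19) give

$$
\alpha(U-\nu)\ge w\Big[2\sqrt{1-\tfrac94\eta^2}-2+\tfrac{11}4\eta^2-\tfrac52\eta^3-\tfrac54\eta^4\Big]-1.31\,a\mathcal F.
$$

Use $2\sqrt{1-t}\ge2-t-t^2/2$, valid for $0\le t\le1/2$. The bracket is then at least $\eta^2(\frac12-\frac52\eta-3.8\eta^2)$, which is nonnegative for $\eta\le0.15$. Since $1.31/0.775<2$, Eq. (20) is proved.

Because $V+\nu\ge\mu_{TF}$, Lemma 2 now gives

$$
E_0\ge\mu_{TF}N-\int W-2Na\mathcal F. \tag{21}
$$

Put $\zeta=a\sqrt{\nu/12}$ and $n=t\nu/8\pi a$ in the definition of $W$. The inequality $t^{5/2}\ge1+\frac52(t-1)$ yields

$$
W=\frac{\nu^2}{16\pi a}\max_{t\ge0}\big(2t-t^2-\zeta t^{5/2}\big)\le\frac{\nu^2}{16\pi a}\Big(1-\zeta+\frac{25}{16}\zeta^2\Big).
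$$

We have $\int\nu^2/16\pi a=\frac25E_{TF}$ and $\mu_{TF}N=\frac75E_{TF}$. With weight $\nu^2$, the averages of $\zeta$ and $\zeta^2$ are $\frac{525\pi}{2048}\zeta_0$ and $\frac23\zeta_0^2$, where $\zeta_0^2=2\pi Y/3$. Equation (21) becomes

$$
\frac{E_0}{E_{TF}}\ge1+\frac{105\pi}{1024}\sqrt{\frac{2\pi Y}3}-\frac{5\pi}{18}Y-\frac{14}5\sqrt{8\pi Y}\,\delta,
$$

which implies Eq. (5).

For Eq. (6), put $s=1-V/\mu_{TF}$. On the TF ellipsoid the volume element is proportional to $(1-s)^{1/2}ds$, and $|\nabla s|^2\le\delta^2\mu_{TF}$. Use the GP trial density

$$
n=B\,n_{TF}\min(1,s/\varepsilon),\qquad\varepsilon=\delta^{2/3}.
$$

Normalization gives $1\le B\le(1-\frac58\varepsilon^2)^{-1}\le1.007$. The trap and interaction energies of $n$ exceed $E_{TF}$ by

$$
4\pi a\int(n-n_{TF})^2\le\tfrac25E_{TF}\big[B-1+(7\varepsilon^3/32)^{1/2}\big]^2\le0.19\,\delta^2E_{TF}.
$$

Its kinetic energy is at most $\frac{21}4B\delta^2\big(1+\frac14\ln\frac1\varepsilon\big)E_{TF}$. Adding these gives Eq. (6) and completes the proof of Theorem 2. ∎

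## 4. Results and Discussion

**Sharpness.** The order of the error in Eq. (4) is attained with both signs.

For $N=1$ in an isotropic trap, $E_0=3\omega/2$. First-order perturbation theory shows that $E_{GP}-E_0$ is asymptotic to a positive multiple of $a\omega^{3/2}$ as $a\to0$.

In the opposite regime, fix a small $Y$ and let $\delta\to0$. Theorem 2 gives $E_0-E_{GP}\ge0.37\sqrt Y\,E_{TF}$ for small $\delta$, while $a\sqrt{\mu_{TF}}=\sqrt{8\pi Y}$. Together with Theorem 1, this shows that the correction is positive and exactly of order $\sqrt Y$.

Equation (4) covers these two regimes and everything between them with one constant. No smoothness of $V$ is used. It therefore also holds if we add to a harmonic trap a lattice or disorder potential bounded between zero and a fixed multiple of $\mu$.

**Density profile.** The freedom to add rough potentials also controls the density $n_{QM}$ of an exact ground state. Put $d=n_{QM}-\phi^2$ and $n_*=\mu/8\pi a$. Under condition (3) and $a^2\mu\le c$, we have

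$$
\int\min\{d^2,\,n_*|d|\}\le C_AN\mu^{3/2}. \tag{22}
$$

To prove this, let $X$ be measurable with $|X|\le\mu$. Equation (15) applies to $V+X+\mu$, with $M=6\mu$ and with $4A/3$ in place of $A$. The GP energy of any density $n$ of mass $N$ is at least $E_{GP}+4\pi a\int(n-\phi^2)^2$, because $-\Delta+V+8\pi a\phi^2-\mu\ge0$. Hence

$$
E_0+\int Xn_{QM}\ \ge\ E_0[V+X]\ \ge\ E_{GP}+\int X\phi^2-\int\frac{X^2}{16\pi a}-C_ANa\mu^{3/2}.
$$

Use Theorem 1(a) on the left, and choose $X=-8\pi a\,\mathrm{sgn}(d)\min(|d|,n_*)$. This gives Eq. (22).

In the TF regime the right side of Eq. (22) is of order $\sqrt Y\int\phi^4$. The relative change of the profile, measured in this truncated $L^2$ sense, is therefore $O(Y^{1/4})$ uniformly in $N$.

**Comparison with MGP energies.** We take the $^{87}$Rb parameters of Ref. [4], with $a/a_{ho}=4.33\times10^{-3}$ and $a_{ho}=(\hbar/m\omega_\perp)^{1/2}$. The anisotropy $\lambda_0=\omega_z/\omega_\perp$ is $1$ or $\sqrt8$. In units of $\hbar\omega_\perp$,

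$$
\mu_{TF}=\tfrac12\big(15N\lambda_0a/a_{ho}\big)^{2/5},\qquad Y=\frac{\mu_{TF}}{4\pi}\Big(\frac a{a_{ho}}\Big)^2,\qquad\delta=\frac{\lambda_0}{\mu_{TF}}.
$$

Table 1 follows by substitution in Eqs. (5) and (6).

*Table 1. Energies per particle in units of $\hbar\omega_\perp$. The bounds are rounded in the safe direction. The last column is quoted from Ref. [4].*

| $\lambda_0$ | $N$ | $Y$ | $E_{GP}/N$ at most | $E_0/N$ at least | variational MGP |
|---|---|---|---|---|---|
| 1 | $10^7$ | $1.58\times10^{-4}$ | 75.56 | 75.79 | 76.75 |
| 1 | $10^8$ | $3.96\times10^{-4}$ | 189.7 | 191.1 | 193.13 |
| 1 | $10^9$ | $9.95\times10^{-4}$ | 476.4 | 482.5 | 483.81 |
| $\sqrt8$ | $10^7$ | $2.39\times10^{-4}$ | 114.75 | 114.77 | 116.48 |
| $\sqrt8$ | $10^8$ | $6.00\times10^{-4}$ | 287.6 | 289.8 | 292.66 |
| $\sqrt8$ | $10^9$ | $1.51\times10^{-3}$ | 722.0 | **732.9** | **729.65** |

In all six cases the exact energy is strictly above the GP energy.

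For the isotropic trap with $N=10^9$, the analytic estimate of Ref. [4] is $482.42$, which is below our lower bound. For the anisotropic trap, its variational value $729.65$ is below our bound by more than $3\hbar\omega_\perp$ per particle.

Thus the cancellation between the second and third terms of Eq. (1) reported at $N=10^9$ is stronger than hard spheres allow. This is the particle number at which Ref. [4] found the change in the density profile, so that prediction uses Eq. (1) outside its range of validity. Monte Carlo results for the uniform gas point the same way [18].

## 5. Conclusion

We have proved that the relative error of the GP energy of trapped hard spheres is at most of order $a/\xi$, uniformly in the particle number, the scattering length and the trap frequencies. This order is optimal. We have also bounded the change of the density profile, and shown at finite $N$ that the logarithmic term can drive MGP energies below the true energy.

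Our results have limits. The constants in Theorem 1 are not evaluated. The coefficient $0.466$ in Eq. (5) is about 30% of the value $7\sqrt\pi/8$ suggested by Eq. (1), and in their particular limits Refs. [7,8,13] give exact second-order terms that we do not recover. In very elongated traps, with less than one atom per transverse oscillator length, our error bound exceeds the interaction energy. Finally, Eq. (22) does not determine the sign of the density shift at the centre of the trap.
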